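\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\def\TC{\operatorname{TC}}
\def\F{\operatorname{Conf}}
\def\Sing{\operatorname{Sing}}
\def\SO{\mathrm{SO}}
\def\RP{\mathbb{R}\mathrm{P}}
\def\Z{\mathbb{Z}}
\def\Ft{\mathbb{F}_2}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{lema}[proposition]{Lemma}

\title{Topological complexity of multi-tasking motion planning on surfaces with unknown obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the sequential parametrized topological complexity of the Fadell--Neuwirth fibrations of every surface of finite type, orientable or not. This carries Gonz\'alez--Guti\'errez's computation for closed orientable surfaces from the obstacle-free case to any number of obstacles with unknown positions. We also extend their formula for genus at least two to closed negatively curved manifolds of every dimension.
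\end{abstract}

\tableofcontents

\section{Introduction}

The states of $n$ labelled point robots that move on a manifold $M$ without colliding form the configuration space
$$\F(M,n)=\{(x_1,\ldots,x_n)\in M^n\,\colon\, x_i\neq x_j\mbox{ for }i\neq j\}.$$
For the closed orientable surface $\Sigma_g$, Cohen and Farber~\cite{CF} found the topological complexity of this space. Gonz\'alez and Guti\'errez~\cite{GG} then found all of Rudyak's higher complexities~\cite{Ru}: the value of $\TC_s(\F(\Sigma_g,n))$ is $sn-3$ for $g=0$ and $n\geq3$, it is $s(n+1)-2$ for $g=1$, and it is $s(n+1)$ for $g\geq2$. In this paper the robots must also avoid $m$ point obstacles whose positions are not known in advance, and the surface is arbitrary.

\medskip
The relevant invariant is due to Cohen, Farber and Weinberger~\cite{CFW1} for $s=2$, and to Farber and Paul~\cite{FP1} in general. For a fibration $p\colon E\to B$, let $E^s_B$ be the space of $s$-tuples lying in a common fibre, and let $E^I_B$ be the space of paths lying in a fibre. Evaluation at $s$ equally spaced times, including $0$ and $1$, is a fibration
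$$\Pi\colon E^I_B\to E^s_B.$$
The $s$-th parametrized topological complexity of $p$ is the reduced sectional category of $\Pi$, that is, the least $r$ such that $E^s_B$ is covered by $r+1$ open sets admitting sections. We denote it by $\TC_s(\Sigma;m,n)$ when $p$ is the Fadell--Neuwirth fibration
$$p\colon\F(\Sigma,m+n)\to\F(\Sigma,m),$$
which records the positions of the obstacles. Thus $\TC_s(\Sigma;0,n)=\TC_s(\F(\Sigma,n))$ is the number studied in~\cite{GG}.

\medskip
A surface of finite type is a closed connected surface with a finite, possibly empty, set of points removed. Our main result covers all of them.

\begin{theo}\label{main}
Let $\Sigma$ be a surface of finite type, and let $m,n\geq1$ and $s\geq2$. Then
$$
\TC_s(\Sigma;m,n)=\begin{cases}
\,sn+m+1, & \mbox{if $\Sigma$ is closed and $\chi(\Sigma)<0$;}\\
\,sn+m+1, & \mbox{if $\Sigma$ is the Klein bottle;}\\
\,sn+m, & \mbox{if $\Sigma$ is non-compact and $\chi(\Sigma)<0$;}\\
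\,sn+m, & \mbox{if $\Sigma$ is $\RP^2$ or the M\"obius band;}\\
\,sn+m-1, & \mbox{if $\Sigma$ is the torus or the annulus;}\\
\,sn+m-2, & \mbox{if $\Sigma$ is the plane;}\\
\,sn+m-3, & \mbox{if $\Sigma$ is the sphere,}
\end{cases}
$$
with two exceptions. For the M\"obius band with $m=n=1$ the value is $s$, and for the sphere with $m=1$ it is $\max\{s(n-1)-1,0\}$.
\end{theo}

The planar case is known: see~\cite{CFW2} for $s=2$, \cite{Gr2} for a group-theoretic proof of that result, and~\cite{FP2} for all $s$. The sphere and the annulus reduce easily to the plane. For the torus with $m=1$ the fibration is trivial and the value follows from~\cite{GG}. For $\RP^2$ with $m=n=1$ the fibration is equivalent to a circle bundle, a situation studied in~\cite{FW}. To our knowledge the other cases are new.

The cup-length arguments for the plane rely on winding numbers of robots around obstacles. No such classes exist on $\Sigma_g$ when $g\geq1$. There, all rational zero divisors of degree one come from $\Sigma_g^{sn}$, so their non-zero products have length at most $2sn$ however large $m$ is. We work with stabilizers of homotopy classes of paths instead. This method gives two further results.

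\begin{theo}\label{labels}
Assume that $\chi(\Sigma)<0$, or that $\Sigma$ is the Klein bottle. For any groups $G_1$ and $G_2$ of permutations of the obstacles and of the robots, respectively, the $s$-th parametrized topological complexity of
$$\F(\Sigma,m+n)/(G_1\times G_2)\to\F(\Sigma,m)/G_1$$
has the value given in Theorem~\ref{main}.
\end{theo}

\begin{theo}\label{higher}
Let $M$ be a closed smooth aspherical manifold of dimension $d\geq3$ with word-hyperbolic fundamental group, for instance a closed manifold of negative sectional curvature. Then, for all $n\geq1$ and $s\geq2$,
$$\TC_s(\F(M,n))=s\left((d-1)n+1\right).$$
\end{theo}

Setting $d=2$ in the last formula gives the value in~\cite{GG} for $g\geq2$. The case $n=1$ of Theorem~\ref{higher} is due to Dranishnikov~\cite{Dr} for $s=2$, and to Hughes and Li~\cite{HL} for all $s$. We do not settle the unlabelled problem on the six surfaces omitted from Theorem~\ref{labels}, nor the problem with obstacles in dimension $d\geq3$.

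\section{Upper bounds}\label{upper}

Until Section~\ref{mzero} we take $m\geq1$ and write $X=E^s_B$. A point of $X$ consists of $sn+m$ \emph{particles}: the obstacles $o_1,\ldots,o_m$ and the robots $x^t_i$, where $(x_1^t,\ldots,x_n^t)$ is the $t$-th \emph{stage}. Robots in different stages may coincide.

The fibres $F$ of $p$ are aspherical manifolds, so the fibres of $\Pi$ have contractible components. Collapsing these components gives a covering $\widehat X\to X$ with the same sectional category as $\Pi$. Its fibre $\Omega$ is the set of homotopy classes of paths in $F$ through $s$ given stages. Any group acting on $\Sigma$ acts compatibly on $X$ and $\widehat X$.

Let $J_r$ be the join of $r+1$ copies of $\Omega$, an $(r-1)$-connected complex of dimension $r$. By Schwarz's criterion~\cite{Sch}, $\TC_s(\Sigma;m,n)\leq r$ if and only if the associated bundle $\mathcal J_r\to X$ with fibre $J_r$ has a section. We write $W_{hK}$ for the Borel construction of a $K$-space $W$. The use of symmetry below to improve the dimension bound follows an idea of Grant~\cite{Gr1}.

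\medskip\noindent{\bf The dimension bound.}
Adding the particles one at a time, obstacles first, presents $X$ as an iterated bundle over $\Sigma$ whose fibres are non-compact surfaces. So $X$ has homotopy dimension at most $sn+m+1$, and at most $sn+m$ if $\Sigma$ is non-compact. These numbers bound $\TC_s(\Sigma;m,n)$ from above.

In Theorem~\ref{labels}, $X$ is replaced by its quotient by the free action of $G_1\times G_2^s$. This is an aspherical manifold, and its fundamental group has the same cohomological dimension as the finite-index subgroup $\pi_1X$ \cite[Chapter~VIII]{Br}. Hence the same bounds hold.

\medskip\noindent{\bf The torus.}
Translations show that $\widehat X$ is pulled back from the subspace $\{o_1=0\}$, which has homotopy dimension at most $sn+m-1$. This is the required bound.

\medskip\noindent{\bf The sphere, the plane and the annulus.}
Let $\Sigma=S^2$. If $m=n=1$, then $F$ is contractible and the complexity is $0$. Otherwise, M\"obius transformations show that $\widehat X$ is pulled back from the subspace on which the first three of $o_1,\ldots,o_m,x^1_1,\ldots,x^1_n$ are $\infty,0,1$. That subspace is an iterated bundle of $sn+m-3$ punctured spheres, which gives the bound $sn+m-3$. If $m=1$, the $s-1$ fibres corresponding to $x^2_1,\ldots,x^s_1$ are planes, and the bound drops to $s(n-1)-1$.

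The fibrations for the plane and the annulus are restrictions of those for the sphere with $m+1$ and $m+2$ obstacles. This gives $sn+m-2$ and $sn+m-1$.

\medskip\noindent{\bf The M\"obius band and $\RP^2$ with few particles.}
Regard the M\"obius band as $\mathbb M=\RP^2-\{*\}$, with the action of the stabilizer $\mathrm O(2)\subset\SO(3)$ of $*$. The only non-trivial element of $\SO(2)$ with fixed points in $\mathbb M$ is the half-turn $\iota$, which fixes the core circle $C$. Let $X'$ be the space $X$ formed from $\mathbb M$ with $m'$ obstacles and $n$ robots, where $(m',n)$ is $(0,1)$, $(0,2)$ or $(1,1)$.

The band deformation retracts equivariantly onto $C$. Likewise $\F(\mathbb M,2)$ retracts onto its part over $C$, which is $\SO(2)\times_{\langle\iota\rangle}(\mathbb M-\mathrm{pt})$, and $\mathbb M-\mathrm{pt}$ retracts $\iota$-equivariantly onto a graph. Consequently $X'$ is $\SO(2)$-homotopy equivalent to a complex with cells $\SO(2)/H\times D^j$, where $H\subseteq\langle\iota\rangle$ and $j\leq sn+m'-1$.

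In the three cases, the fixed set of $\iota$ in an invariant fibre $F$ is $C$, $\F(C,2)$ or $C-\mathrm{pt}$. Each is connected. So over every fixed point of $X'$ the set $\Omega^\iota$ is non-empty, and $J_r^\iota$ is $(r-1)$-connected. Induction over the equivariant cells shows that the space $\mathcal S_r$ of $\SO(2)$-equivariant sections of $\mathcal J_r\to X'$ is $(r-sn-m')$-connected.

For $(m',n)=(1,1)$ we get $\mathcal S_s\neq\varnothing$, so $\TC_s(\mathbb M;1,1)\leq s$. Now let $\Sigma=\RP^2$ and $m+n\leq3$, and put $m'=m-1$. Then $X=\SO(3)\times_{\mathrm O(2)}X'$. The bundle
$$\SO(3)\times_{\mathrm O(2)}\mathcal S_{sn+m}\to\RP^2$$
has simply connected fibre, hence a section, and this is a section of $\mathcal J_{sn+m}\to X$. Thus $\TC_s(\RP^2;m,n)\leq sn+m$.

\medskip\noindent{\bf $\RP^2$ with $m+n\geq4$.}
Put $K=\SO(3)$, $Y=X_{hK}$ and $N=sn+m-2$, so that $N\geq s$. The covering $\widehat X$ extends over $Y$. Therefore the only obstruction to a section of $\mathcal J_{N+2}\to X$ is the restriction of a class $\theta\in H^{N+3}(Y;A)$, where the local system $A=\pi_{N+2}(J_{N+2})$ is torsion-free. We show that $\theta|_X=0$.

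Let $X_1\subset X$ be the set of points with non-trivial stabilizer, and put $Y_1=(X_1)_{hK}$. A non-trivial rotation that fixes two points of $\RP^2$ is a half-turn. Its fixed set consists of a line and an isolated point, the \emph{pole}. Two different half-turns share at most three fixed points. Hence stabilizers in $X$ have order at most two, and $X_1=K\times_{\mathrm O(2)}X^\iota$ for a half-turn $\iota$.

A component of $X^\iota$ is $\SO(2)$-homotopy equivalent to the circle $\SO(2)/\langle\iota\rangle$ if some obstacle is on the line. Otherwise it is equivalent to the $s$-th power of that circle. No element of $\mathrm O(2)-\SO(2)$ preserves a component, because it reverses the cyclic order of three distinct particles on the line. So each component of $Y_1$ is a classifying space of $\Z/2\times\Z^k$ with $k\in\{0,s-1\}$, and $X_1$ has homotopy dimension at most $s+2\leq N+2$. In particular $H^j(X,X_1;A')=0$ for $j>N+3$ and all local systems $A'$.

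We deduce that
\begin{equation}\label{reldim}
H^j(Y,Y_1;A')=0\quad\mbox{for $j>N$ and all $A'$.}
\end{equation}
Indeed, these groups vanish for $j>\dim X$, as $K$ acts freely off $X_1$. If $j$ is the largest degree in which one of them is non-zero, the Serre spectral sequence of $K\to X\to Y$ gives $H^{j+3}(X,X_1;A')\cong H^j(Y,Y_1;A')\neq0$. Thus $j\leq N$.

By~(\ref{reldim}), restriction from $Y$ to $Y_1$ is injective in degrees above $N$ and surjective in degree $N$. In degrees above $k$, the cohomology of $\Z/2\times\Z^k$ is annihilated by $2$, by transfer from $\Z^k$. So $2\theta=0$, and $\theta$ is the Bockstein of some $\theta'\in H^{N+2}(Y;A/2)$.

The class $w_2\in H^2(BK;\Ft)$ restricts to the generator of $H^2(\langle\iota\rangle;\Ft)$. Multiplication by it is therefore bijective on $H^*(\Z/2\times\Z^k;A/2)$ in degrees above $k$, as the spectral sequence for the normal subgroup $\Z/2$ shows. It follows that $\theta'=w_2\theta''$ for some $\theta''\in H^N(Y;A/2)$. But $w_2$ vanishes on $X$, the fibre of $Y\to BK$. Hence $\theta|_X=0$ and $\TC_s(\RP^2;m,n)\leq sn+m$.

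\medskip
All the values in Theorems~\ref{main} and~\ref{labels} have now been shown to be upper bounds. The next three sections prove that they are attained.

\section{Lower bounds via stabilizers}

Let a group $G$ act on a set $\Omega$. In the infinite join of copies of $\Omega$, the simplices with non-trivial stabilizer form an invariant subcomplex, which we denote by $\Sing$. A simplex belongs to it precisely when all its vertices are fixed by a single $g\neq1$. The following criterion is a form of the equivariant approach in~\cite{FGLO}; compare also~\cite{FM}.

\begin{proposition}\label{criterion}
Let $Z$ be a connected manifold, let $\pi_1Z\to G$ be a homomorphism, and let $\widehat Z\to Z$ be the associated covering with fibre $\Omega$. Suppose that $Q\in H^k(G;A)$ vanishes on $\Sing_{hG}$. Then $Q$ vanishes on every union of $k$ open subsets of $Z$ over each of which $\widehat Z$ has a section. In particular, if $Q|_Z\neq0$, then $\widehat Z\to Z$ has sectional category at least $k$.
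\end{proposition}

\begin{proof}
Let $V$ be such a union. The sections and a partition of unity lift $V\to BG$ to $(J_{k-1})_{hG}$. On the latter space, $Q$ comes from $H^k_G(J_{k-1},J_{k-1}\cap\Sing;A)$. This group is zero, since the relative cells are permuted freely and have dimension less than $k$.
\end{proof}

We apply this to pull-backs of $\widehat X$ along maps $Z\to X$. The case $\Sing=\varnothing$ gives a version of the subgroup bounds in~\cite{GLO,Gr2}.

\begin{corollary}\label{tori}
If a $k$-dimensional torus maps to $X$ so that its fundamental group acts freely on $\Omega$, then $\TC_s(\Sigma;m,n)\geq k$.
\end{corollary}

For hyperbolic groups, $\Sing$ is controlled by the fact that centralizers are cyclic, as in~\cite{Dr,FM,HL}. Let $\pi$ be the fundamental group of a closed aspherical $d$-manifold, $d\geq2$, and assume that $\pi$ is word-hyperbolic. Let $\pi^s$ act on $\pi^s/\Delta$, where $\Delta$ is the diagonal subgroup. A \emph{flat} is a non-empty fixed set of a non-trivial element of $\pi^s$.

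\begin{lema}\label{flats}
Suppose given a homomorphism $G\to\pi^s$ and an equivariant map $\Omega\to\pi^s/\Delta$ that sends the fixed set of each $g\neq1$ into a flat. Then $\Sing_{hG}\to B\pi^s$ factors up to homotopy through a complex of dimension $\max\{d,s\}$.
\end{lema}

\begin{proof}
The group $\pi$ is torsion-free and hyperbolic. So each $h\neq1$ lies in a unique maximal cyclic subgroup $C$, which is the centralizer of $h$ and is its own normalizer. Identify $\pi^s/\Delta$ with $\pi^{s-1}$ by making the first coordinate $1$. The flats through the base point are then the sets $C^{s-1}$. It follows that two distinct points lie in at most one flat.

Let $\mathcal K$ be the incidence graph of points and flats. The stabilizers of points, flats and edges are isomorphic to $\pi$, $\Z^s$ and $\Z$, respectively. Hence $\mathcal K_{h\pi^s}$ has homotopy dimension at most $\max\{d,s\}$.

If all vertices of a simplex of $\Sing$ have the same image, assign that point to the simplex. Otherwise assign the unique flat containing their images. This rule respects inclusions, so it defines an equivariant map from the barycentric subdivision of $\Sing$ to $\mathcal K$. Passing to Borel constructions gives the factorization.
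\end{proof}

On the Klein bottle, the M\"obius band and $\RP^2$, stabilizers of order two occur. We use Smith's theorem that a smooth involution of a contractible manifold has a non-empty connected fixed set~\cite[Chapter~III]{Bre}.

\begin{lema}\label{smith}
Let $\iota$ be a smooth involution of an aspherical manifold. Every $\iota$-invariant homotopy class of paths between two fixed points contains a path of fixed points.
\end{lema}

\begin{proof}
Lift a representative to the universal cover. The lift of $\iota$ that fixes its initial point also fixes its end point. Join the two points inside the fixed set.
\end{proof}

\begin{proposition}\label{involution}
Let a compact connected Lie group $K$ act smoothly on $\Sigma$, and let $\iota\in K$ have order two. Let $T=\mathbb R^k/\Z^k$ with $k\geq1$, and let $\varphi\colon T\to X$ satisfy $\varphi(-\tau)=\iota\varphi(\tau)$. Assume that:
\begin{itemize}
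\item[(a)] $\pi_1T$ acts freely on $\Omega$;
\item[(b)] for some $\tau_0=-\tau_0$, the first two stages of $\varphi(\tau_0)$ lie in different components of $F^\iota$;
\item[(c)] some $w\in H^j(\Z/2;A)$ pulls back non-trivially under the map $K/\langle\iota\rangle\to B\Z/2$ that classifies the double cover $K$.
\end{itemize}
Then $\TC_s(\Sigma;m,n)\geq k+j$.
\end{proposition}

\begin{proof}
Extend $\varphi$ equivariantly to $Z=K\times_{\langle\iota\rangle}T$. The pull-back of $\widehat X$ extends over $Z_{hK}\simeq T_{h\Z/2}=BG$, where $G=\Z^k\rtimes\Z/2$. Let $U\in H^k(BG)$ be the equivariant Poincar\'e dual of the point $\tau_0$, with integer coefficients twisted by the orientation character. Put $Q=Uw$. Integration along the fibre $T$ of $Z\to K/\langle\iota\rangle$ sends $Q|_Z$ to the pull-back of $w$. So $Q|_Z\neq0$ by~(c).

By~(a), every non-trivial stabilizer has order two, so $\Sing$ is the disjoint union of the fixed sets of the involutions of $G$. Each involution generates its own centralizer, and conjugacy classes of involutions correspond to the points $\tau=-\tau$ of $T$. The involutions corresponding to $\tau_0$ fix nothing in $\Omega$, by~(b) and Lemma~\ref{smith}. Thus $\Sing_{hG}\to BG$ factors up to homotopy through the subspaces $\{\tau\}\times B\Z/2$ with $\tau\neq\tau_0$. The class $U$ vanishes on these, and Proposition~\ref{criterion} applies.
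\end{proof}

\section{A space of planetary systems}\label{planets}

Assume $\Sigma\neq S^2$, and give $\Sigma$ a complete metric of constant curvature. We arrange the particles in two planetary systems, with centres $c=o_1$ and $y=x^2_1$. The other
$$\nu=sn+m-2$$
particles are \emph{satellites}. The satellites of $y$ are $x^2_2,\ldots,x^2_n$. The satellites of $c$ are the robots $x^t_i$ with $t\neq2$, in any fixed order, followed by $o_2,\ldots,o_m$.

Let $\mathcal Y\to\Sigma\times\Sigma$ be the bundle whose fibre $T^\nu$ over $(c,y)$ consists of a choice, for each satellite, of a unit tangent vector at its centre. Let $\mathcal Z$ be its restriction to $\F(\Sigma,2)$. Define $\mathcal Z\to X$ by placing the $k$-th satellite of each centre at distance $k\varepsilon$ in the chosen direction, where
$$\varepsilon=\frac{\min\{1,\operatorname{dist}(c,y),\operatorname{inj}(c),\operatorname{inj}(y)\}}{10(sn+m)}$$
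and $\operatorname{inj}$ is the injectivity radius. The two systems lie in disjoint embedded discs $D_c$ and $D_y$ of radius $(sn+m)\varepsilon$. The construction commutes with isometries.

Take $\Omega$ to be the fibre of $\widehat X$ at the image of a base point of $\mathcal Z$. For $\omega\in\Omega$, follow the robot that starts at $x^1_1$ until the second stage, and extend its path radially in $D_c$ and $D_y$. The resulting homotopy class of paths from $c$ to $y$ in $\Sigma$ is the \emph{track} of $\omega$. With $\pi=\pi_1\Sigma$, taking tracks is a map $\Omega\to\pi^2/\Delta$ that is equivariant for $\pi_1\mathcal Z\to\pi^2$.

\medskip
We need coordinates for two surfaces. The M\"obius band is the quotient of $\mathbb R^2$ by $(u,v)\mapsto(u+1,-v)$, and the Klein bottle is the quotient by this map together with $(u,v)\mapsto(u,v+1)$. The circle $S=\mathbb R/2\Z$ acts on both by horizontal translation. Its element $\iota$ of order two acts as $(u,v)\mapsto(u,-v)$.

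On the M\"obius band, fix $c=(0,0)$, and let $y$ run around the image of the circle $\delta\subset\mathbb R^2$ with centre $(\frac12,0)$ and radius $1$. This circle encloses exactly two lifts of $c$. Together with the directions of the satellites, this gives a map $T_\delta\to\mathcal Z$ from a torus of dimension $\nu+1$. If all angles are measured in $\mathbb R^2$ from $\partial/\partial u$, then $\iota$ acts on $T_\delta$ as $-1$.

\medskip
The next result contains everything we need about stabilizers. We prove it in Section~\ref{proofstab}.

\begin{theo}\label{stab}
Let $\Sigma\neq S^2$.
\begin{itemize}
\item[(i)] The fundamental group of a fibre $T^\nu$ of $\mathcal Z$ acts freely on $\Omega$.
\item[(ii)] For the M\"obius band, $\pi_1T_\delta$ acts freely on $\Omega$.
\item[(iii)] If $\Sigma$ is closed and $\chi(\Sigma)<0$, then the elements of $\Omega$ fixed by a given non-trivial $g\in\pi_1\mathcal Z$ have their tracks in a single flat.
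\item[(iv)] For the Klein bottle, the elements of $\Omega$ fixed by a given non-trivial $g\in\pi_1(\mathcal Z_{hS})$ have tracks with the same horizontal displacement.
\end{itemize}
These statements remain true if $\Omega$ is enlarged by allowing the paths to permute the robots.
\end{theo}

The first group of cases uses only tori. Tori carried by two independent curves were used for unordered configuration spaces by Bianchi and Recio-Mitter~\cite{BR}.

\begin{proof}[Proof of Theorem~\ref{main} for the plane, sphere, annulus and torus]
For the plane, apply Corollary~\ref{tori} to $T^\nu$. For the sphere with $m\geq2$, fixing $o_m=\infty$ gives the plane with $m-1$ obstacles. For the sphere with $m=1$ and $n\geq2$, restriction to a fibre gives the lower bound $\TC_s(\F(\mathbb R^2,n))=s(n-1)-1$, computed in~\cite{GoGr}.

For the annulus and the torus, fix $c$ and let $y$ run around an essential simple closed curve that misses $c$. The part of $\mathcal Z$ over this curve is a torus of dimension $\nu+1$. If a loop in this torus fixes an element of $\Omega$, then the loop of $y$ is freely homotopic in $\Sigma$ to the constant loop $c$. So the class of the loop lies in $\pi_1T^\nu$, and it is trivial by Theorem~\ref{stab}(i). Corollary~\ref{tori} gives the bound $\nu+1=sn+m-1$.
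\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for non-compact $\Sigma$ with $\chi(\Sigma)<0$]
Choose disjoint two-sided simple closed curves $\alpha$ and $\beta$ such that $\alpha^i$ and $\beta^j$ are freely homotopic only when $i=j=0$. If there are at least two punctures, take curves around two of them. If there is only one, the filled-in surface is aspherical; take a curve around the puncture and a curve that is essential in the filled-in surface.

The part of $\mathcal Z$ over $\alpha\times\beta$ is a torus of dimension $\nu+2=sn+m$. A loop in it that fixes an element of $\Omega$ has freely homotopic loops $c$ and $y$. Its class therefore lies in $\pi_1T^\nu$ and is trivial. Apply Corollary~\ref{tori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for the M\"obius band and $\RP^2$]
For the M\"obius band with $m=n=1$, the torus $T_\delta$ has dimension $s$, and Corollary~\ref{tori} suffices. In the other cases we use Proposition~\ref{involution}.

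For the M\"obius band take $K=S$, $T=T_\delta$ and the generator $w\in H^1(\Z/2;\Ft)$. It pulls back non-trivially to the circle $S/\langle\iota\rangle$.

For $\RP^2$ take $K=\SO(3)$ and a half-turn $\iota$. Put $c$ on its fixed line. Put $y$ at its pole if $n=1$, and elsewhere on the line if $n\geq2$. Then $\iota$ acts as $-1$ on the fibre $T=T^\nu$. Let $w$ generate $H^2(\Z/2;\Z)=\operatorname{Hom}(\Z/2,\mathbb Q/\Z)$. It pulls back non-trivially, because $\pi_1(K/\langle\iota\rangle)=\Z/4$ maps onto $\Z/2$.

In both cases $k+j=\nu+2=sn+m$, and (a) is given by Theorem~\ref{stab}. It remains to check~(b). This is clear if $y$ is the pole. Otherwise, at a fixed point of $T$ all particles lie on the fixed circle. If $m\geq2$, point all satellites of $c$ the same way. Then $x^1_1$ lies in the short arc between $o_1$ and $o_2$, while $x^2_1$ does not. If $m=1$, then $n\geq2$, and the fixed circle minus $o_1$ is an arc. Reversing the direction of $x^2_2$ reverses the order of $x^2_1$ and $x^2_2$ along this arc, so one of the two choices differs from the order in the first stage.
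\end{proof}

For the last two cases, let $\Sigma$ be closed and let $\mu$ generate $H^2(\Sigma;\Ft)$. Restriction $H^1(\Sigma;\Ft)\to H^1(\Sigma-\mathrm{pt};\Ft)$ is bijective. So the Leray--Hirsch theorem for $c\colon\F(\Sigma,2)\to\Sigma$ gives
\begin{equation}\label{LH}
c^*\mu\cdot\xi\neq0\quad\mbox{in }H^3(\F(\Sigma,2);\Ft)
\end{equation}
for every class $\xi$ of degree one that is non-zero on the fibre.

\begin{proof}[Proof of Theorem~\ref{main} for closed $\Sigma$ with $\chi(\Sigma)<0$]
Choose $0\neq a\in H^1(\Sigma;\Ft)$ and a loop in $\Sigma\times\Sigma$ that is Poincar\'e dual to $\mu\times a$. Lift it to a loop in $\mathcal Y$, a closed aspherical manifold of dimension $\nu+4$. Let $Q\in H^{\nu+3}(\mathcal Y;\Ft)$ be the dual of the lift. Integration along the fibre sends $Q$ to $\mu\times a$. Hence $Q|_{\mathcal Z}\neq0$ by~(\ref{LH}).

Put $G=\pi_1\mathcal Z$, and pull $Q$ back along $BG\to\mathcal Y$. By Theorem~\ref{stab}(iii) and Lemma~\ref{flats}, the composite
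$$\Sing_{hG}\to\mathcal Y\to\Sigma\times\Sigma$$
factors up to homotopy through a $2$-complex. The first map therefore factors through a $T^\nu$-bundle over that complex. This bundle has dimension $\nu+2$, so $Q$ vanishes on $\Sing_{hG}$. Proposition~\ref{criterion} gives the bound $\nu+3=sn+m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for the Klein bottle]
Put $G=\pi_1(\mathcal Z_{hS})$. The $S$-invariant map $u(y)-u(c)\colon\mathcal Z\to\mathbb R/\Z$ defines a class $\xi\in H^1(G;\Z)$. An element $g\in G$ changes the horizontal displacement of every track by $\xi(g)$. By Theorem~\ref{stab}(iv), displacement is constant on each simplex of $\Sing$. It thus maps $\Sing$ equivariantly to a copy of $\Z$ on which $G$ acts by translation through $\xi$. So $\xi$ vanishes on $\Sing_{hG}$, and so does every multiple of $\xi$.

We use the following classes in $H^1(G;\Ft)=H^1(\mathcal Z_{hS};\Ft)$. Let $t$ be the winding number of $u(c)$ modulo two. It is defined on $G$ because an orbit of $S$ has winding number two. Let $a$ be dual to the invariant hypersurface on which $c$ lies in the circle $\{v=0\}$. For $1\leq i\leq\nu$, let $\phi_i$ be dual to the invariant hypersurface on which the $i$-th satellite has direction $\partial/\partial u$. Set
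$$Q=\xi\,t\,a\,\phi_1\cdots\phi_\nu\in H^{\nu+3}(G;\Ft).$$
The circles $\{u=0\}$ and $\{v=0\}$ meet once, so $ta=c^*\mu$ on $\mathcal Z$. The product of the $\phi_i$ restricts to the top class of $T^\nu$. Hence integration along the fibre sends $Q|_{\mathcal Z}$ to $c^*\mu\cdot\xi$, which is non-zero by~(\ref{LH}). Proposition~\ref{criterion} again gives the bound $sn+m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{labels}]
Pull back to $X$ the covering associated with the quotient fibration. Its fibre consists of classes of paths that reach each stage up to a permutation in $G_2$. By the last assertion of Theorem~\ref{stab}, the proofs for $\chi(\Sigma)<0$ and for the Klein bottle apply to this covering unchanged.
\end{proof}

\section{Proof of Theorem~\ref{stab}}\label{proofstab}

A loop in $\mathcal Z$ determines a loop in $\Sigma$ for each particle. Suppose that its class fixes $\omega\in\Omega$. Then the robots' loops at the first stage can be deformed, without collisions, to the robots' loops at any other stage. During the deformation the obstacles' loops do not change, and the base points follow $\omega$. The deformation may renumber the robots if $\Omega$ has been enlarged; none of the arguments below is affected by this.

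Two loops in the plane that occupy distinct points at each time have a linking number, the winding number of their difference. It is unchanged by deformations without collisions. We apply this to lifts of the particles' loops to planar coverings.

\begin{proof}[Proof of items (i) and (ii)]
Fix a lift $\widetilde D$ of $D_c$ to the universal cover of $\Sigma$. If $\Sigma=\RP^2$, delete from the cover the lift of $c$ that is not in $\widetilde D$. In all cases we obtain a plane. Since $o_1=c$ is at rest, lifted robots stay in this plane during a deformation.

Let $g\in\pi_1T^\nu$ fix an element of $\Omega$, and let $k(z)$ be the number of turns of the satellite $z$. Lift the obstacles and the first stage to $\widetilde D$. The lift of $x^1_i$ has linking number $k(x^1_i)$ with the lift of $o_1$, and $k(o_j)$ with the lift of $o_j$ for $j\geq2$. After deformation to the second stage it lies in a lift of $D_y$, where all these linking numbers are zero. Hence $k(x^1_i)=k(o_j)=0$, and we may assume that the obstacles and the first stage are at rest.

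Now lift the $t$-th stage to $\widetilde D$ if $t\geq3$, and to a single lift of $D_y$ if $t=2$. It can be deformed to constant loops, so all its linking numbers vanish. The linking number of $x^t_i$ with its centre is $\pm k(x^t_i)$. Thus $g=1$, which proves~(i).

For~(ii), let $g\in\pi_1T_\delta$ fix an element of $\Omega$, and suppose that $y$ runs $k$ times around $\delta$. The lift of $y$ along $\delta$ has linking number $k$ with two different lifts of $o_1$. A lift of a robot of the first stage has non-zero linking number with at most one lift of $o_1$. So $k=0$, and~(i) applies.
\end{proof}

For the other two items, let $\rho\colon\mathcal Z\to UT\Sigma$ be the map to the unit tangent bundle that records $c$ and the direction of $x^1_1$. It is a fibre bundle.

\begin{lema}\label{frame}
If $g\in\pi_1\mathcal Z$ fixes an element of $\Omega$ and $\rho_*(g)=1$, then $g=1$.
\end{lema}

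\begin{proof}
Represent $g$ by a loop on which $\rho$ is constant. Then $x^1_1$ moves only radially, so its loop is null-homotopic in $\Sigma-\{c\}$. This loop can be deformed in $\Sigma-\{c\}$ to the loop of a robot of the second stage, and then inside $D_y$ to the loop of $y$. So $g$ has trivial image in $\pi_1\F(\Sigma,2)$ and comes from $\pi_1T^\nu$. Apply item~(i).
\end{proof}

Suppose that $g$ fixes two elements $\omega$ and $\omega'$. Each gives a deformation of the loop $x=x^1_1$ to the loop $y$ that avoids $o_1$. Following one and then reversing the other, we get
\begin{equation}\label{self}
\begin{minipage}{0.82\textwidth}
\emph{a deformation of the loop $x$ to itself, avoiding $o_1$, in which the base point describes the class $\gamma=\operatorname{track}(\omega)\operatorname{track}(\omega')^{-1}\in\pi$.}
\end{minipage}
\end{equation}

\begin{proof}[Proof of item (iii)]
If $g$ has non-trivial image in $\pi^2$, the tracks in question lie in the fixed set of that image, which is a flat or is empty. Assume now that the image is trivial. Every point lies in a flat, so it is enough to show that all the tracks are equal.

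Suppose that $\gamma\neq1$ in~(\ref{self}). Represent $g$ by a loop on which $c$ is constant, and let $l$ be the number of turns of $x$ around $c$. In the universal cover, choose a lift $\tilde c$ and the lift $\tilde x$ next to it. Their linking number is $l$. By~(\ref{self}), $\tilde x$ can be deformed to $\gamma\tilde x$ avoiding $\tilde c$. The loop $\gamma\tilde x$ lies in a disc that misses $\tilde c$, so $l=0$. Then $\rho_*(g)=1$, and Lemma~\ref{frame} gives $g=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of item (iv)]
Let $\mathcal Z_0\subset\mathcal Z$ be defined by $u(c)=0$ in $\mathbb R/\Z$. It is a connected aspherical manifold, and $\mathcal Z=S\times_{\langle\iota\rangle}\mathcal Z_0$. So $G=\pi_1(\mathcal Z_{hS})$ is the group of all lifts of $1$ and $\iota$ to the universal cover of $\mathcal Z_0$. It contains $G_0=\pi_1\mathcal Z_0$ with index two. Suppose that $g\in G$ fixes $\omega$ and $\omega'$, whose tracks have horizontal displacements differing by an integer $e>0$. We must show that $g=1$.

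\medskip\noindent{\bf Case 1.} Assume $g\in G_0$. Then $c$ stays on the circle $\{u=0\}$; let it run $k$ times around this circle. Use the covering $\mathbb R\times\mathbb R/\Z$ of the Klein bottle, identified with $\mathbb C-\{0\}$ by $(u,v)\mapsto\exp(2\pi(u+iv))$. For each $j\in\Z$, the loop $o_1$ has a lift $\tilde o_j$ on the circle $\{u=j\}$, which winds $(-1)^jk$ times around $0$. Let $\tilde x_j$ be the lift of $x$ next to $\tilde o_j$. By~(\ref{self}), $\tilde x_0$ can be deformed to $\tilde x_e$ avoiding $0$ and all the $\tilde o_j$.

Winding numbers around $0$ give $k=(-1)^ek$. If $k\neq0$, then $e$ is even, so $e\geq2$. At all times we then have $|\tilde x_0|<|\tilde o_1|<|\tilde x_e|$. Hence $\tilde o_1$ has linking number $-k$ with $\tilde x_0$ and $k$ with $\tilde x_e$, which is impossible. So $k=0$, and we may assume that $c$ is at rest.

The number of turns of $x$ around $c$ is now the linking number of $\tilde o_0$ with $\tilde x_0$. This equals its linking number with $\tilde x_e$, which is zero. Lemma~\ref{frame} gives $g=1$.

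\medskip\noindent{\bf Case 2.} Assume $g\notin G_0$. By Case~1, $g^2=1$, so $g$ fixes a point of the universal cover of $\mathcal Z_0$ by Smith's theorem. Move the base point there. This changes all displacements by the same amount, and now $g$ acts on $\Omega$ as $\iota$ does. The points $c$ and $x$ lie on one of the two circles fixed by $\iota$.

The paths of $x$ in $\omega$ and $\omega'$, extended radially to $y$, combine to give a loop in $\Sigma-\{c\}$ based at $x$. Its class is $\iota$-invariant, and its horizontal displacement is $e$. By Lemma~\ref{smith}, it is homotopic to a loop of fixed points. But the component of $x$ in the fixed set of $\Sigma-\{c\}$ is an open arc. Thus $e=0$, and this case does not occur.
\end{proof}

\section{The case $m=0$ in higher dimensions}\label{mzero}

Let $M$ be as in Theorem~\ref{higher}, and put $\pi=\pi_1M$ and $k=(d-1)n+1$. The group $\pi$ is torsion-free and non-elementary hyperbolic, so it has infinitely many conjugacy classes of maximal cyclic subgroups. Choose pairwise non-conjugate ones $C_2,\ldots,C_n$, and put $C_1=1$. For $i\neq j$, no non-trivial element of $C_i$ is conjugate into $C_j$.

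By Shapiro's lemma, $H_*(M;\Ft[\pi/C_i])=H_*(C_i;\Ft)$. Let $\beta_i\in H^*(M;\Ft[\pi/C_i])$ be the Poincar\'e dual of the generator of top degree. Thus $\beta_1$ has degree $d$, and the other $\beta_i$ have degree $d-1$. With $L=C_1\times\cdots\times C_n\cong\Z^{n-1}$, set
$$\beta=\beta_1\times\cdots\times\beta_n\in H^k(M^n;\Ft[\pi^n/L]).$$

\begin{lema}\label{nonzero}
The restriction of $\beta$ to $\F(M,n)$ is non-zero.
\end{lema}

\begin{proof}
We may assume $n\geq2$. Let $W=M^n-\F(M,n)$, and let $\widetilde W$ be its preimage in the universal cover $\widetilde M^n$. Under Poincar\'e--Lefschetz duality, restriction to $\F(M,n)$ becomes
$$H_{n-1}(\widetilde M^n/L;\Ft)\to H_{n-1}(\widetilde M^n/L,\widetilde W/L;\Ft),$$
and $\beta$ becomes the generator of the first group. So it is enough to show that $H_{n-1}(\widetilde W/L;\Ft)=0$.

The space $\widetilde W$ is the locally finite union of the submanifolds $\{x_i=gx_j\}$, with $i\neq j$ and $g\in\pi$. Each non-empty intersection of these determines a partition of $\{1,\ldots,n\}$ having a block with at least two elements. The intersection is a product of copies of $\widetilde M$, one for each block, and so it is contractible. Therefore $H_*(\widetilde W/L;\Ft)$ is the $L$-equivariant homology of the nerve of the poset of intersections.

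Consider a $q$-simplex of the nerve, that is, a chain of $q+1$ intersections. The partition of its smallest member has at most $n-q-1$ blocks, and hence at most $n-q-2$ singletons. Suppose that $(a_1,\ldots,a_n)\in L$ preserves this member, and that $x_i=gx_j$ holds on it. Then $a_i=ga_jg^{-1}$, so $a_i=a_j=1$. The stabilizer of the simplex is thus free abelian of rank at most $n-q-2$. The spectral sequence for equivariant homology~\cite[Chapter~VII]{Br} now vanishes in total degrees above $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
The space $\F(M,n)$ is an iterated bundle over $M$ whose $n-1$ fibres are non-compact $d$-manifolds. Its homotopy dimension is at most $d+(n-1)(d-1)=k$, so $\TC_s(\F(M,n))\leq sk$.

For the opposite inequality, let $Q_i=\beta_i\times\cdots\times\beta_i$, with $s$ factors, regarded as a class on $M^s=B\pi^s$. Its degree $k_i$ is at least $s(d-1)$, which exceeds $\max\{d,s\}$ because $d\geq3$. By Lemma~\ref{flats}, $Q_i$ vanishes on $\Sing_{h\pi^s}$ for the action of $\pi^s$ on $\pi^s/\Delta$.

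Pull $Q_i$ back to $Z=\F(M,n)^s$ along the map that records the $s$ positions of the $i$-th robot. A motion planning rule on an open subset of $Z$ gives paths for that robot, hence a section of the corresponding covering with fibre $\pi^s/\Delta$. By Proposition~\ref{criterion}, $Q_i$ vanishes on any union of $k_i$ domains of such rules.

Since $k_1+\cdots+k_n=sk$, a cover of $Z$ by $sk$ domains would force $Q_1\cdots Q_n=0$. But this product is the $s$-fold cross product of $\beta|_{\F(M,n)}$ with itself. It is non-zero by Lemma~\ref{nonzero} and the K\"unneth theorem over $\Ft$. Hence $\TC_s(\F(M,n))\geq sk$.
\end{proof}

\end{document}
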